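\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title{A short proof of the converse extrapolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short variational proof of Tao's converse to the extrapolation theorem of Yano.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a compact group acting continuously and transitively on a compact Hausdorff space $X$, for instance a compact symmetric space with its group of symmetries. Both $G$ and $X$ carry their invariant probability measures. An operator $T$ is \emph{translation invariant} if $T(f\circ\Omega) = (Tf)\circ\Omega$ for all $\Omega\in G$, and $\|T\|_{p\to q}$ denotes its norm from $L^p(X)$ to $L^q(X)$. Fix $r>0$ and $1<p_0<\infty$. Yano \cite{yano} showed that the growth condition $\|T\|_{p\to p} = O((p-1)^{-r})$ as $p\to1$ forces $T$ to be bounded from $L\log^r L$ to $L^1$.

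This note gives a simpler proof of the converse, which is due to Tao \cite{tao}.

\begin{theorem}[Tao]\label{main}
Let $T$ be a translation invariant linear operator which is bounded from $L\log^r L$ to $L^1$ and from $L^{p_0}$ to itself. Then
$$ \|T\|_{p\to p} \leq C (p-1)^{-r} \qquad (1<p<p_0), $$
where $C$ depends only on $r$, $p_0$ and the two operator norms in the hypothesis.
\end{theorem}

See \cite[\S 10]{am} for the place of this theorem in extrapolation theory, and \cite{tw}, \cite{bp} for its connection with multipliers. The only earlier proof known to us is the original one. There one selects a long sequence of nearly disjoint translates by induction, and applies Khinchin's inequality to obtain an estimate localized to a pair of sets. These estimates are then summed, using duality, decompositions into level sets at two different scales, and the $L^{p_0}$ bound.

None of these steps is needed here. We deduce Theorem \ref{main} from the following inequality, together with the familiar fact that the embedding $L^s\subset L\log^r L$ has norm $O((s-1)^{-r})$, which is proved in the appendix.

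\begin{theorem}\label{upgrade}
Let $1<p\leq \frac32$ and $s=\frac{1+p}{2}$. Every bounded translation invariant linear operator $T: L^s\to L^1$ satisfies
$$ \|T\|_{p\to p} \leq 6\, \|T\|_{s\to 1}. $$
\end{theorem}

The idea is to take a function $u$ which almost maximizes $\|Tu\|_1$ minus a penalty for the size of $u$, and to add or subtract a \emph{single} translate of $f$. The gain in $\|Tu\|_1$ cannot be much larger than the increase in the penalty. On averaging over translates, this becomes a bound for the part of $|Tf|$ above height $1$, and integrating over the multiples of $f$ gives the $L^p$ estimate.

Several ingredients have precedents. For compact abelian groups, the qualitative form of Theorem \ref{upgrade} is a theorem of Doss \cite{doss}: a multiplier from $L^s$ to $L^1$, $1<s\leq2$, is bounded on $L^p$ for $s<p<s'$. What matters for us is that the constant stays bounded as $p\to1$. Averaging over translates and signs is the mechanism of Stein's maximal principle \cite{stein} as well as of \cite{tao}. Perturbing a near-extremizer is a known device in factorization theory; compare Pisier \cite{pisier}. The final integration is modelled on the proof of the Marcinkiewicz interpolation theorem. It serves as an elementary substitute for the $p$-stable random variables behind the related vector-valued inequalities of Marcinkiewicz and Zygmund \cite{mz}.

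The argument gives slightly more than is stated. The $L^{p_0}$ hypothesis is used only for $p>\frac32$, so it plays no role in the behaviour as $p\to1$. One may take $p_0=\infty$, if the bound is written as $C(p/(p-1))^r$. Finally, Theorem \ref{upgrade}, and hence Theorem \ref{main} for $p\leq\frac32$, holds for sublinear operators with the same proof.

\section{The variational lemma}

Write $t_+=\max(t,0)$. Fix $1<s<2$, and for complex $z$ put
$$ \Phi(z) = \min(|z|^s,|z|^2). $$

\begin{lemma}\label{key}
Let $T$ be a translation invariant linear operator with $\|T\|_{s\to1}\leq\frac12$. Then for every $f\in L^s$,
\begin{equation}\label{modular}
\int_X (|Tf|-1)_+ \leq \int_X \Phi(f).
\end{equation}
\end{lemma}

\begin{proof}
For complex numbers $a,b$ we have
\begin{align}
\tfrac12\bigl(|a+b|+|a-b|\bigr) &\geq \max(|a|,|b|) = |a| + (|b|-|a|)_+, \label{gain}\\
\tfrac12\bigl(\Phi(a+b)+\Phi(a-b)\bigr) &\leq \Phi(a)+\Phi(b). \label{cost}
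\end{align}
The first is the triangle inequality. For the second, write $\Phi(z)=\phi(|z|^2)$, where $\phi(t)=\min(t^{s/2},t)$ is concave and vanishes at $0$, hence is subadditive. By concavity and the parallelogram law, the left side of \eqref{cost} is at most $\phi(|a|^2+|b|^2)\leq\phi(|a|^2)+\phi(|b|^2)$.

Now define
$$ J(u) = \|Tu\|_1 - \int_X\Phi(u) \quad (u\in L^s), \qquad M=\sup_{u\in L^s} J(u). $$
Since $|z|^s\leq 1+\Phi(z)$, we have $2\|Tu\|_1\leq\|u\|_s\leq 1+\int_X\Phi(u)$, that is,
\begin{equation}\label{bounded}
J(u)\leq 1-\|Tu\|_1.
\end{equation}
As $J(0)=0$, it follows that $0\leq M\leq 1$. Given $\varepsilon>0$, choose $u$ with $J(u)\geq\max(M-\varepsilon,0)$. Then $\|Tu\|_1\leq1$, again by \eqref{bounded}.

For each $\Omega\in G$, translation invariance together with \eqref{gain} and \eqref{cost} gives
\begin{align*}
\varepsilon &\geq \tfrac12\bigl(J(u+f\circ\Omega)+J(u-f\circ\Omega)\bigr) - J(u)\\
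&\geq \int_X \bigl(|Tf(\Omega x)|-|Tu(x)|\bigr)_+\,dx - \int_X\Phi(f).
\end{align*}
Average the last expression over $\Omega$. By transitivity, $\Omega x$ is uniformly distributed on $X$ for each fixed $x$. So Tonelli's theorem, followed by Jensen's inequality in $x$, yields
\begin{align*}
\varepsilon+\int_X\Phi(f) &\geq \int_X\int_X \bigl(|Tf(y)|-|Tu(x)|\bigr)_+\,dx\,dy\\
&\geq \int_X\bigl(|Tf(y)|-\|Tu\|_1\bigr)_+\,dy.
\end{align*}
Since $\|Tu\|_1\leq 1$ and $\varepsilon$ is arbitrary, \eqref{modular} follows.
\end{proof}

Linearity entered only through $|T(u+v)|+|T(u-v)|\geq 2\max(|Tu|,|Tv|)$. This remains true when $T$ is sublinear, meaning that $|T(u+v)|\leq|Tu|+|Tv|$ and $|T(\lambda u)|=|\lambda|\,|Tu|$.

\section{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{upgrade}]
We may assume $T\neq0$ and normalize $\|T\|_{s\to1}=\frac12$. Since $1<s<p<2$, for every complex $a$ we have
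$$ \int_0^\infty (t|a|-1)_+\,\frac{dt}{t^{p+1}} = \frac{|a|^p}{p(p-1)}, \qquad
\int_0^\infty \Phi(ta)\,\frac{dt}{t^{p+1}} = \Bigl(\frac1{2-p}+\frac1{p-s}\Bigr)|a|^p. $$
Let $f\in L^p$. Apply Lemma \ref{key} to $tf$ and integrate against $dt/t^{p+1}$. By Tonelli's theorem,
$$ \frac{\|Tf\|_p^p}{p(p-1)} \leq \Bigl(\frac1{2-p}+\frac1{p-s}\Bigr)\|f\|_p^p \leq \frac{3}{p-1}\,\|f\|_p^p, $$
because $2-p\geq p-1$ and $p-s=\frac{p-1}2$. The factors $p-1$ cancel, leaving
$$ \|Tf\|_p^p\leq 3p\,\|f\|_p^p\leq 3^p\|f\|_p^p. $$
Thus $\|T\|_{p\to p}\leq 3 = 6\|T\|_{s\to1}$.
\end{proof}

This cancellation is the reason for estimating $\int_X(|Tf|-1)_+$. With the weak-type quantity $|\{|Tf|>1\}|$ on the left of \eqref{modular}, the factor $\frac1{p(p-1)}$ would be replaced by $\frac1p$, and the resulting constant would blow up as $p\to1$.

\begin{proof}[Proof of Theorem \ref{main}]
Here $C$ denotes constants of the kind allowed in the statement. Let $1<p\leq\frac32$ and $s=\frac{1+p}2$. By Theorem \ref{upgrade}, the $L\log^rL$ hypothesis and the embedding \eqref{embed} below,
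$$ \|T\|_{p\to p}\leq 6\|T\|_{s\to1}\leq C(s-1)^{-r} = 2^rC(p-1)^{-r}. $$
If instead $\frac32<p<p_0$, the Riesz--Thorin theorem gives
$$ \|T\|_{p\to p}\leq\max\bigl(\|T\|_{3/2\to3/2},\|T\|_{p_0\to p_0}\bigr)\leq C, $$
which suffices because $(p-1)^{-r}\geq(p_0-1)^{-r}$.
\end{proof}

\section{Appendix: the embedding of $L^s$ in $L\log^r L$}

We verify the standard estimate
\begin{equation}\label{embed}
\|f\|_{L\log^rL}\leq (1+9r^r)\,(s-1)^{-r}\,\|f\|_s \qquad (1<s<2).
\end{equation}
Put $I(f)=\int_X|f|\log^r(2+|f|)$, so that $\|f\|_{L\log^rL}=\inf\{\lambda>0: I(f/\lambda)\leq1\}$. Since $I(f/\lambda)\leq I(f)/\lambda$ for $\lambda\geq1$, this norm is at most $1+I(f)$.

By homogeneity, assume $\|f\|_s=1$. The inequality $\log y\leq y^\delta/\delta$ with $\delta=(s-1)/r$ gives
$$ I(f)\leq\Bigl(\frac r{s-1}\Bigr)^r\int_X(2+|f|)^s\leq 3^s\Bigl(\frac r{s-1}\Bigr)^r\leq 9r^r(s-1)^{-r}, $$
and \eqref{embed} follows.

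\begin{thebibliography}{9}

\bibitem{am}
S. Astashkin, M. Milman, \emph{Extrapolation: stories and problems}, arXiv:2004.03655.

\bibitem{bp}
O. Bakas, I. Parissis, \emph{Endpoint estimates for multiparameter multipliers of Marcinkiewicz type}, arXiv:2607.21153.

\bibitem{doss}
R. Doss, \emph{Some inclusions in multipliers}, Pacific J. Math. \textbf{32} (1970), 643--646.

\bibitem{mz}
J. Marcinkiewicz, A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. \textbf{32} (1939), 115--121.

\bibitem{pisier}
G. Pisier, \emph{Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations}, Math. Ann. \textbf{276} (1986), 105--136.

\bibitem{stein}
E. M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. (2) \textbf{74} (1961), 140--170.

\bibitem{tao}
T. Tao, \emph{A converse extrapolation theorem for translation-invariant operators}, J. Funct. Anal. \textbf{180} (2001), 1--10; arXiv:math/9912001.

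\bibitem{tw}
T. Tao, J. Wright, \emph{Endpoint multiplier theorems of Marcinkiewicz type}, Rev. Mat. Iberoamericana \textbf{17} (2001), 521--558.

\bibitem{yano}
S. Yano, \emph{Notes on Fourier analysis. XXIX. An extrapolation theorem}, J. Math. Soc. Japan \textbf{3} (1951), 296--305.

\end{thebibliography}

\end{document}
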